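\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsopn,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\re}{Re}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\renewenvironment{proof}[1][Proof]{\textbf{#1.} }
{\ \rule{0.5em}{0.5em}}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[On $\delta$-homogeneous metrics on complex projective spaces]
{On $\delta$-homogeneous metrics on complex projective spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
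V.N.~Berestovskii and Yu.G.~Nikonorov showed that the invariant metric
$\mu_{x_1,x_2}$ on $SO(5)/U(2)=\mathbb{C}P^3$ is $\delta$-homogeneous exactly
when $x_1\leq x_2\leq 2x_1$, and that it is not normal homogeneous for any
isometry group when both inequalities are strict. We give a short
self-contained proof of the whole theorem. The required isometries come from one
quaternionic $(2\times 2)$-matrix, and their extremal property is checked by
completing a square. The connected isometry group is found from the fact that
the Fubini--Study form is harmonic for every metric of the family. The same
proof applies to all the spaces $Sp(l)/U(1)\cdot Sp(l-1)=\mathbb{C}P^{2l-1}$,
$l\geq 2$.

\vspace{2mm} \noindent Key words and phrases: $\delta$-homogeneous spaces,
normal homogeneous spaces, Killing vector fields, complex projective spaces,
harmonic forms.
\end{abstract}

\maketitle

\tableofcontents

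\section{Introduction}

The notion of a $\delta$-homogeneous metric space goes back to V.N.~Berestovskii
and C.P.~Plaut \cite{BerP}. It asks that any point can be sent to any other by
an isometry which moves no point farther than it moves the first one.
V.N.~Berestovskii and Yu.G.~Nikonorov \cite{BN} placed the Riemannian manifolds
with this property between the normal homogeneous manifolds and the geodesic
orbit manifolds. Their main theorem \cite[Section 15]{BN} gives the first
$\delta$-homogeneous manifolds which are not normal. It says that the metric
$\mu_{x_1,x_2}$ on $SO(5)/U(2)$ is $\delta$-homogeneous if and only if
$x_1\leq x_2\leq 2x_1$, that it is normal for $SO(5)$ and for $SO(6)$ at the two
ends of this interval, and that inside the interval it is
$SO(5)$-$\delta$-homogeneous but not normal for any group. (All references to
\cite{BN} are to the arXiv version.)

The proof in \cite{BN} has three parts. For sufficiency, the geodesic vectors
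are listed and their spectra are compared in three cases. Necessity comes from
first and second order conditions and from calculations with roots. The
possibility of a larger isometry group is handled by the classification results
of A.L.~Onishchik and A.N.~Shchetinin \cite{On,Shchet}.

Several other proofs have appeared since. The paper \cite{BNCh} treats
$\mathbb{C}P^3$ by means of the Chebyshev norm on the Lie algebra of Killing
fields. Berestovskii, E.V.~Nikitenko and Nikonorov \cite{BNN} extended the
theorem to $Sp(l)/U(1)\cdot Sp(l-1)$, $l\geq 2$, using characteristic
polynomials of geodesic vectors and Onishchik's description of the isometry
groups. Berestovskii \cite{B} obtained new proofs from a study of the spheres
$S^{4l-1}$. The shortest earlier route to sufficiency known to us is provided
by \cite{BNS}. It combines the criterion of \cite{BN} in terms of invariant
convex bodies, Firey's dual $2$-means of such bodies, and the Clifford--Wolf
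homogeneity of the round sphere under $Sp(l)$, and so interpolates between the
two ends of the interval. That argument does not address necessity or
non-normality.

Here we prove all parts of the theorem directly, for every $l\geq 2$. No convex
bodies, Finsler metrics, roots or classification theorems are needed. Besides
elementary Riemannian geometry and linear algebra, we use three classical facts:
\begin{itemize}
\item the isometry group of a compact Riemannian manifold is a compact Lie group
in the topology of uniform convergence (Myers--Steenrod);
\item on a compact oriented Riemannian manifold, cohomologous harmonic forms are
equal (Hodge);
\item the identity component of the isometry group of the Fubini--Study metric
on $\mathbb{C}P^{m-1}$ is $PU(m)$.
\end{itemize}

In Section \ref{prel} we reduce $\delta$-homogeneity to a condition on Killing
fields. In Section \ref{space} we describe the metrics by quaternions and find
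their Killing fields (Proposition \ref{isom}). In Section \ref{vectors} we
compute the length of a Killing field. Section \ref{metrics} deduces from this
formula sufficiency, necessity and non-normality (Propositions \ref{suff},
\ref{nec} and \ref{nonnormal}), which together give Theorem \ref{main}.

The statements of Proposition \ref{crit}, Proposition \ref{isom} and Theorem
\ref{main} are known: see \cite{BN}, \cite{On} and \cite{BN,BNN} respectively.
The idea of using Killing fields of maximal length ($\delta$-vectors) belongs to
\cite{BN}, and the invariance of harmonic forms under connected isometry groups
is classical. Our contribution is the short argument, in particular the estimate
in Proposition \ref{suff}. The sources of some individual steps are given in
Remark \ref{credit}. We know \cite{BNCh} and \cite{B} only from summaries, so
some of our computations may have counterparts there.

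\section{Preliminaries}\label{prel}

In this section $M$ is a compact connected Riemannian manifold with distance
$\rho$ and tangent spaces $M_x$. We identify the Lie algebra $\mathfrak{l}$ of a
Lie group $L$ of isometries with a space of Killing fields.

\begin{definition}
An isometry $f$ is a {\it $\delta(x)$-translation} if
$\rho(z,f(z))\leq\rho(x,f(x))$ for all $z\in M$. The manifold $M$ is
{\it $L$-$\delta$-homogeneous} if for all $x,y\in M$ some
$\delta(x)$-translation in $L$ sends $x$ to $y$. When $L$ is the full isometry
group, $M$ is called {\it $\delta$-homogeneous}.
\end{definition}

\begin{definition}\label{normal}
Let $L$ be transitive and $o\in M$. The manifold $M$ is {\it $L$-normal} if
$\mathfrak{l}$ has an $\Ad(L)$-invariant Euclidean norm $\|\cdot\|$ such that
$X\mapsto X(o)$ maps the orthogonal complement $\mathfrak{m}$ of the isotropy
subalgebra isometrically onto $M_o$.
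\end{definition}

\begin{pred}[\cite{BN}]\label{crit}
Let $L$ be a closed group of isometries of $M$. Then $M$ is
$L$-$\delta$-homogeneous if and only if for all $x\in M$ and $v\in M_x$ there is
$X\in\mathfrak{l}$ with $X(x)=v$ and $|X|\leq |v|$ everywhere.
\end{pred}

\begin{proof}
Assume that such fields exist. Given $x$ and $y$, choose $v\in M_x$ with
$\exp_x v=y$ and $|v|=\rho(x,y)$, and take the corresponding field $X$. Its
length is constant, hence maximal, along the orbit of $x$. Since
$\nabla_XX=-\frac12\grad|X|^2$, this orbit is a geodesic. So the time-one map
$\Exp X\in L$ sends $x$ to $y$, and it moves every point along a path of length
at most $|v|=\rho(x,y)$.

Conversely, let $v\neq 0$, and let $f_n\in L$ be a $\delta(x)$-translation with
$f_n(x)=\exp_x(v/n)$. Then $f_n\to\Id$ uniformly. For large $n$ we can therefore
write $f_n=\Exp(s_nX_n)$, where $0<s_n\to 0$ and $X_n$ lies on a fixed sphere
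about $0$ in $\mathfrak{l}$. Passing to a subsequence, we have $X_n\to X\neq 0$.
For each $z\in M$ the map $Y\mapsto\exp_z^{-1}((\Exp Y)(z))$ is smooth near
$0\in\mathfrak{l}$, with differential $Y\mapsto Y(z)$ at $0$. Hence
$$
X(z)=\lim_{n\to\infty}s_n^{-1}\exp_z^{-1}(f_n(z)),\qquad
|X(z)|=\lim_{n\to\infty}s_n^{-1}\rho(z,f_n(z))\leq |X(x)|.
$$
Thus $X(x)=\lim v/(ns_n)$ is non-zero and is a positive multiple of $v$. It
remains to rescale $X$.
\end{proof}

\section{On the space $Sp(l)/U(1)\cdot Sp(l-1)$ and its isometries}\label{space}

Let $l\geq 2$. We regard $\mathbb{H}^l$ as a right vector space of columns, with
the standard basis $e_1,\dots,e_l$, the inner product
$\langle p,w\rangle=\re(p^*w)$ and the unit sphere $S$. Right multiplication by
$\qi$ makes it a complex vector space. From now on
$M=S/U(1)=\mathbb{C}P^{2l-1}$, the class of $p\in S$ is $[p]$, and $o=[e_1]$.

A tangent vector at $[p]$ is represented by a vector orthogonal to
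$p\,\mathbb{C}$, that is, by
$$
v=pb+u,\qquad b\in\mathbb{R}\qj+\mathbb{R}\qk,\quad p^*u=0.
$$
The vectors $pb$ form a distribution $\mathcal{V}$, and the vectors $u$ form a
distribution $\mathcal{H}$. Both are invariant under the complex structure
$Jv=v\qi$. For $t>0$ define a metric on $M$ by
$$
\nu_t(v,v)=|u|^2+t|b|^2 .
$$
Then $\nu_1$ is the Fubini--Study metric. The group $G=Sp(l)$ acts transitively
on $M$, with kernel $\{\pm\Id\}$, and preserves each $\nu_t$. The stabilizer of
$o$ is $H=U(1)\cdot Sp(l-1)$, and $\diag(z,B)\in H$ acts on $M_o$ by
\begin{equation}\label{isotropy}
(b,u)\mapsto (zbz^{-1},\,Buz^{-1}).
\end{equation}

We write an element of $sp(l)$ as
\begin{equation}\label{matrix}
A=\begin{pmatrix}\theta\qi+b&-u^*\\ u&C\end{pmatrix},\qquad
\theta\in\mathbb{R},\quad b\in\mathbb{R}\qj+\mathbb{R}\qk,\quad
u\in\mathbb{H}^{l-1},\quad C\in sp(l-1),
\end{equation}
where $\mathbb{H}^{l-1}$ is the span of $e_2,\dots,e_l$. The Killing field $X_A$
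generated by $A$ has the value $X_A(o)=e_1b+u$.

Give $sp(l)$ the invariant inner product $\frac12\re\trace(A_1A_2^*)$. The
orthogonal complement to the Lie algebra of $H$ is
$\mathfrak{p}_1\oplus\mathfrak{p}_2$, where $\mathfrak{p}_1$ is the $u$-part and
$\mathfrak{p}_2$ is the $b$-part of (\ref{matrix}). The metric $\mu_{x_1,x_2}$
is obtained by multiplying the inner product on $\mathfrak{p}_i$ by $x_i>0$.
Its quadratic form is $x_1|u|^2+\frac12x_2|b|^2$, so
\begin{equation}\label{param}
\mu_{x_1,x_2}=x_1\nu_t,\qquad t=\frac{x_2}{2x_1}.
\end{equation}

For $l=2$ the double covering $Sp(2)\to SO(5)$ maps $Sp(1)\cdot Sp(1)$ onto
$SO(4)$ and $H$ onto $U(2)$. It takes $\mathfrak{p}_1$ to the complement of
$so(4)$ in $so(5)$, and $\mathfrak{p}_2$ to the complement of $u(2)$ in $so(4)$.
Invariant inner products on $so(5)$ are proportional, so up to a constant factor
$\mu_{x_1,x_2}$ is the metric on $SO(5)/U(2)$ denoted in the same way in
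\cite{BN}.

\begin{pred}\label{isom}
If $t\neq 1$, then the identity component of the isometry group of $(M,\nu_t)$
is $G/\{\pm\Id\}$. In particular, every Killing field is $X_A$ for a unique
$A\in sp(l)$.
\end{pred}

\begin{proof}
The Fubini--Study form $\omega=\nu_1(J\cdot,\cdot)$ is closed and $G$-invariant.
Its codifferential with respect to $\nu_t$ is a $G$-invariant $1$-form. This
$1$-form is zero, because (\ref{isotropy}) with $z=\qi$, $B=\Id$ fixes no
non-zero vector. So $\omega$ is harmonic for $\nu_t$.

Let $f$ lie in the identity component of the isometry group. The form
$f^*\omega$ is harmonic and cohomologous to $\omega$, hence equal to $\omega$.
Therefore $f$ preserves the tensor $P$ defined by $\omega=\nu_t(P\cdot,\cdot)$.
We have $P^2=-\Id$ on $\mathcal{H}$ and $P^2=-t^{-2}\Id$ on $\mathcal{V}$. Since
$t\neq 1$, the map $f$ preserves $\mathcal{H}$ and $\mathcal{V}$, and so it
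preserves $\nu_1$. Thus $f$ is induced by some $U\in U(2l)$.

The space $\mathcal{V}_{[p]}$ is the complex line through $\sigma p$, where
$\sigma p=p\qj$ is antilinear. As $f$ preserves $\mathcal{V}$, every non-zero
vector is an eigenvector of the complex linear isometry
$U^{-1}\sigma^{-1}U\sigma$. This isometry is therefore a scalar $\lambda$ with
$|\lambda|=1$. Multiplying $U$ by $z\in U(1)$ does not change $f$ and replaces
$\lambda$ by $z^{-2}\lambda$, so we may take $\lambda=1$. Then $U$ commutes with
$\sigma$, which means that $U\in Sp(l)$.
\end{proof}

\section{$\delta$-vectors}\label{vectors}

Fix $t>0$. As in \cite{BN}, we call $A\in sp(l)$ a {\it $\delta$-vector} if the
length of $X_A$ on $(M,\nu_t)$ attains its maximum at $o$. For $p\in S$ put
$$
q(p)=p^*Ap\in\operatorname{Im}\mathbb{H},\qquad
F_A(p)=|Ap|^2-(1-t)\,|q(p)|^2 .
$$

\begin{lemma}\label{length}
The matrix (\ref{matrix}) is a $\delta$-vector if and only if $\theta=0$ and
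$F_A\leq F_A(e_1)$ on $S$.
\end{lemma}

\begin{proof}
The $\mathcal{H}$-component of $X_A([p])$ is $Ap-pq$, of squared length
$|Ap|^2-|q|^2$. The $\mathcal{V}$-component is $p(q-\langle q,\qi\rangle\qi)$.
Hence
\begin{equation}\label{len}
|X_A([p])|^2=F_A(p)-t\,\langle q(p),\qi\rangle^2 .
\end{equation}
Replacing $p$ by $p\lambda$, $\lambda\in Sp(1)$, leaves $F_A$ unchanged and
replaces $q$ by $\lambda^{-1}q\lambda$, which can be made orthogonal to $\qi$.
So $\max_M|X_A|^2=\max_SF_A$, while $|X_A(o)|^2=F_A(e_1)-t\theta^2$.
\end{proof}

\begin{lemma}\label{first}
If $\theta=0$ and $e_1$ is a critical point of $F_A$ on $S$, in particular if
$A$ is a $\delta$-vector, then
\begin{equation}\label{geod}
Cu=(1-2t)\,ub .
\end{equation}
\end{lemma}

\begin{proof}
We differentiate at $e_1$ in a direction $w\in\mathbb{H}^{l-1}$. Here
$Ae_1=e_1b+u$ and $Aw=-e_1u^*w+Cw$, so the derivative of $|Ap|^2$ is
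$2\langle Ae_1,Aw\rangle=-2\langle ub+Cu,w\rangle$. The derivative of $|q|^2$ is
$2\langle b,w^*u-u^*w\rangle=-4\langle ub,w\rangle$. Thus the derivative of
$F_A$ is $-2\langle Cu-(1-2t)ub,w\rangle$, and it vanishes for all $w$.
\end{proof}

\section{On $\delta$-homogeneous metrics on $\mathbb{C}P^{2l-1}$}\label{metrics}

\begin{pred}\label{suff}
If $\frac12\leq t\leq 1$, then $(M,\nu_t)$ is $G$-$\delta$-homogeneous.
\end{pred}

\begin{proof}
By Proposition \ref{crit} and homogeneity, it is enough to find, for each
$v\in M_o$, a $\delta$-vector $A$ with $X_A(o)=v$. By (\ref{isotropy}) we may
assume that $v=e_1\beta\qj+e_2r$ with real $\beta$ and $r$. Take
\begin{equation}\label{A}
A=\begin{pmatrix}\beta\qj&-r\\ r&(1-2t)\beta\qj\end{pmatrix},
\end{equation}
extended by zeros if $l>2$. Then $\theta=0$, $X_A(o)=v$ and
$F_A(e_1)=r^2+t\beta^2$.

The block (\ref{A}) is skew-Hermitian over the field
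$\mathbb{R}+\mathbb{R}\qj\cong\mathbb{C}$. So a unitary change of basis over
this field brings it to the form $\diag(a\qj,-d\qj)$, with real $a\geq -d$.
Taking the trace and the determinant, we get
\begin{equation}\label{trdet}
a-d=2(1-t)\beta,\qquad ad=r^2+(2t-1)\beta^2 .
\end{equation}
Since $t\geq\frac12$, we have $ad\geq 0$, and so $a,d\geq 0$.

Let $z_1,\dots,z_l$ be the quaternionic coordinates of $p\in S$ in the new
basis, and put $y=a|z_1|^2-d|z_2|^2$. Then
$$
|q(p)|=|a\,\bar z_1\qj z_1-d\,\bar z_2\qj z_2|\geq |y|
$$
by the triangle inequality, and
\begin{equation}\label{variance}
|Ap|^2=a^2|z_1|^2+d^2|z_2|^2=(a-d)y+ad\,(|z_1|^2+|z_2|^2)\leq (a-d)y+ad .
\end{equation}
Using $t\leq 1$ and (\ref{trdet}), we obtain
$$
F_A(p)\leq ad+(a-d)y-(1-t)y^2=r^2+t\beta^2-(1-t)(y-\beta)^2\leq F_A(e_1).
$$
By Lemma \ref{length}, $A$ is a $\delta$-vector.
\end{proof}

\begin{pred}\label{nec}
If $(M,\nu_t)$ is $\delta$-homogeneous, then $\frac12\leq t\leq 1$.
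\end{pred}

\begin{proof}
We may assume that $t\neq 1$. By Propositions \ref{crit} and \ref{isom}, every
$v\in M_o$ equals $X_A(o)$ for some $\delta$-vector $A$. Lemma \ref{length}
gives $\theta=0$ and $F_A\leq F_A(e_1)$. We apply this to two vectors.

Let $v=e_2$. Then $Ce_2=0$ by (\ref{geod}), so $Ae_1=e_2$ and $Ae_2=-e_1$. For
$p=(e_1+e_2\qj)/\sqrt2$ we get $Ap=-p\qj$. Hence $t=F_A(p)\leq F_A(e_1)=1$.

Let $v=e_1\qj$, so that $A=\diag(\qj,C)$ and $F_A(e_1)=t$. Take a unit vector
$w\in\mathbb{H}^{l-1}$. After multiplying it on the right by a unit quaternion,
we may assume that $c=w^*Cw$ is orthogonal to $\qj$. For
$p=\sqrt{1-s}\,e_1+\sqrt{s}\,w$, $0<s<1$, we have $q(p)=(1-s)\qj+sc$, and
\begin{align*}
F_A(p)&=1-s+s|Cw|^2-(1-t)\bigl((1-s)^2+s^2|c|^2\bigr)\\
&=t+\bigl(1-2t+|Cw|^2\bigr)s+O(s^2).
\end{align*}
Letting $s\to 0$ gives $2t\geq 1+|Cw|^2\geq 1$.
\end{proof}

\begin{pred}\label{nonnormal}
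If $(M,\nu_t)$ is $L$-normal for some $L$, then $t=\frac12$ or $t=1$.
\end{pred}

\begin{proof}
Let $t\neq 1$. In the notation of Definition \ref{normal}, $|X(o)|\leq\|X\|$ for
all $X\in\mathfrak{l}$, with equality for $X\in\mathfrak{m}$. Transitivity and
$\Ad(L)$-invariance give $|X(z)|\leq\|X\|$ at every point $z$. So, by
Proposition \ref{isom}, $\mathfrak{m}$ is a linear space of $\delta$-vectors in
$sp(l)$ which is mapped isomorphically onto $M_o$.

On this space the block $C$ in (\ref{matrix}) is an $\mathbb{R}$-linear function
$C(b,u)$, and $C(b,u)u=(1-2t)ub$ by (\ref{geod}). Put $b=\qj$ and compare the
terms of first degree in $u$:
$$
C(\qj,0)\,u=(1-2t)\,u\qj\qquad\mbox{for all } u\in\mathbb{H}^{l-1}.
$$
As a function of $u$, the left side commutes with right multiplication by $\qi$,
and the right side anticommutes with it. Both sides therefore vanish, and
$t=\frac12$.
\end{proof}

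\begin{theorem}\label{main}
Let $l\geq 2$. The space $(Sp(l)/U(1)\cdot Sp(l-1),\mu_{x_1,x_2})$ is
$\delta$-homogeneous exactly when $x_1\leq x_2\leq 2x_1$, and it is then
$Sp(l)$-$\delta$-homogeneous. It is $Sp(l)$-normal if $x_2=x_1$ and
$SU(2l)$-normal if $x_2=2x_1$. In all other cases it is not normal for any
transitive Lie group of isometries.

For $l=2$ these statements hold for $(SO(5)/U(2),\mu_{x_1,x_2})$, with $SO(5)$
in place of $Sp(l)$ and $SO(6)$ in place of $SU(2l)$.
\end{theorem}

\begin{proof}
None of these properties changes when the metric is multiplied by a constant.
By (\ref{param}), the first statement follows from Propositions \ref{suff} and
\ref{nec}. For $x_2=x_1$ the metric is $Sp(l)$-normal by its definition. For
$x_2=2x_1$ it is a multiple of the Fubini--Study metric on the isotropy
irreducible space $SU(2l)/S(U(1)\times U(2l-1))$, and so it is $SU(2l)$-normal.
Proposition \ref{nonnormal} excludes all other values. For $l=2$ we use the
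identification made in Section \ref{space} and the isomorphisms
$Sp(2)/\{\pm\Id\}\cong SO(5)$ and $SU(4)/\{\pm\Id\}\cong SO(6)$.
\end{proof}

\begin{remark}
It is noted in \cite{BN} that the non-normal metrics of the theorem are not
naturally reductive for any group either. The proof of Proposition
\ref{nonnormal} gives this too. Let $t\neq 1$. Natural reductivity provides a
linear space $\mathfrak{m}$ of Killing fields, mapped isomorphically onto $M_o$,
whose orbits through $o$ are geodesics. Then $o$ is a critical point of
$|X_A|^2$ for every $X_A\in\mathfrak{m}$. Along the curve
$p=e_1\exp(s\,\qi b)$ the function $F_A$ is constant, so the derivative of
(\ref{len}) at $s=0$ is $-4t\theta|b|^2$. Thus the linear function $\theta$ on
$\mathfrak{m}$ vanishes wherever $b\neq 0$, hence everywhere. By (\ref{len}),
$e_1$ is then a critical point of $F_A$. So (\ref{geod}) holds on
$\mathfrak{m}$, and $t=\frac12$ as before.
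\end{remark}

\begin{remark}\label{credit}
Equation (\ref{geod}) is a quaternionic form of the condition for geodesic
vectors found by H.~Tamaru \cite{tam} and used in \cite{BN,BNN}. The matrix
(\ref{A}) is a solution of it. For $l=2$ it corresponds to the vector $W$ of
\cite[Section 15]{BN}, and for $t=1$ it is the $(2\times2)$-block of the Killing
fields of constant length constructed in \cite{BNS}. Inequality
(\ref{variance}) is the usual bound for the second moment of a random variable
with values in $[-d,a]$ and mean $y$; see \cite{BD}.
\end{remark}

\end{document}
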